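\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf
Occupation numbers and the particle-hole transformation in the continuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent
Let $X=X_1\sqcup X_2$ be a locally compact Polish space with a Radon measure $\sigma$. Take a gauge-invariant quasi-free representation of the canonical anticommutation relations (CAR) over $L^2(X,\sigma)$ and interchange creation and annihilation on $X_2$. Alshehri and Lytvynov proved, under a local trace condition, that the resulting particle density $\rho$ has as its joint spectral measure a determinantal point process with a $J$-Hermitian kernel. We give a short proof of this theorem. In an orthonormal basis adapted to a set $\Delta$, the operator $\rho(\Delta)$ is a sum of commuting projections. It therefore counts the points of a random subset of the basis, and on such subsets the particle-hole transformation is ordinary complementation. The proof uses neither an expansion over pair partitions nor the Lytvynov--Mei theorem on correlation measures of Hermitian operators, and it includes the existence of the point process.
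}

\section{Introduction}

Consider a locally compact Polish space $X$ with a Radon measure $\sigma$, and write $\Gamma_X$ for the set of its locally finite subsets. A probability measure $\mu$ on $\Gamma_X$ is a {\it determinantal point process with correlation kernel\/} $\mathbb K(x,y)$ if it has the correlation functions
\begin{equation}\label{det}
k^{(n)}(x_1,\dots,x_n)=\det\big[\mathbb K(x_r,x_s)\big]_{r,s=1}^n,\quad n\in\mathbb N.
\end{equation}
For Hermitian kernels, Lytvynov \cite{L02} and Lytvynov and Mei \cite{LM} realized $\mu$ as the joint spectral measure of the particle density of a gauge-invariant quasi-free representation of the CAR.

Suppose now that $X=X_1\sqcup X_2$ with $X_1$, $X_2$ Borel. In the complex space $\mathcal H:=L^2(X,\sigma)$, let $P_\Delta$ be multiplication by the indicator of $\Delta$, and put $P_i:=P_{X_i}$ and $J:=P_1-P_2$. To an operator $\mathbf 0\le K\le\mathbf 1$ we associate
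\begin{equation}\label{hat}
\mathbb K:=KP_1+(\mathbf 1-K)P_2.
\end{equation}
This operator is $J$-self-adjoint, i.e., $J\mathbb K$ is self-adjoint. When $X$ is discrete, passing from $K$ to $\mathbb K$ amounts to replacing a configuration by its complement inside $X_2$. This is the complementation principle of \cite{BOO}, attributed there to Kerov. For a general $X$, the existence problem for the kernel $\mathbb K(x,y)$ was solved in \cite{L13} by means of extended Fredholm determinants.

Alshehri and Lytvynov \cite{AL} found the continuum counterpart of complementation. It is the Bogoliubov transformation that interchanges creation and annihilation on $X_2$ in the quasi-free representation determined by $K$. If $A^+(x)$, $A^-(x)$ are the transformed fields, the particle density is formally $\rho(\Delta)=\int_\Delta A^+(x)A^-(x)\,\sigma(dx)$. Our purpose is to give a simpler proof of their theorem \cite[Theorems~5.1 and~5.2]{AL}, which is stated in full as Theorem~\ref{main} below.

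\vspace{2mm}
\noindent{\bf Main result.} {\it Suppose that $\mathbb K$ is locally trace-class on $X_1$ and on $X_2$. Then the operators $\rho(\Delta)$ are essentially self-adjoint, and their closures commute. Their joint spectral measure in the vacuum state is a point process, and its correlation functions are given by \eqref{det}.}
\vspace{2mm}

The proof in \cite{AL} writes $\rho(\Delta)$ as a double series in one fixed basis of $\mathcal H$. Commutativity and a formula for the Wick products are obtained by calculating with these series. The vacuum expectations are then expanded over pair partitions, which are converted into permutations while tracking the crossings. Finally, the point process and the spectral statements come from a general theorem of \cite{LM}. The survey \cite{L25} also presents the subject through that theorem, and singles out the existence of correlation measures as its hardest hypothesis.

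We let the basis depend on the sets under consideration. If $L^2(\Delta,\sigma)$ is spanned by a part $(e_j)_{j\in Y_\Delta}$ of a real orthonormal basis that respects the splitting of $X$, then
\begin{equation}\label{idea}
\rho(\Delta)=\sum_{j\in Y_\Delta}A^+(e_j)A^-(e_j).
\end{equation}
The summands are commuting projections, and one basis serves any finite family of sets. So the operators $\rho(\Delta)$ commute and have integer spectrum, and Kolmogorov's existence theorem produces the point process. A Wick product simply counts tuples of distinct occupied indices. Its expectation is thus a sum of principal minors of $\mathbb K$, and this sum equals the integral of \eqref{det} because a trace does not depend on the basis.

The ingredients have earlier sources. Describing a representation of the CAR by occupation numbers goes back to G\aa rding and Wightman \cite{GW}, and sums like \eqref{idea} are the usual number operators \cite[Section~5.2.3]{BR}. For their connection with discrete point processes, see \cite{Olshanski,Koshida}. Bases adapted to a partition come from Goldman's transference principle \cite{Goldman}, in the form given by Lyons \cite{Lyons14,Lyons18}; see also \cite{OO}. That principle compares a given process with a Hermitian kernel to a discrete one. The contribution here is to carry out the transference at the level of operators, where it applies to $J$-Hermitian kernels and yields both the process and the spectral statements. From \cite{AL} we take the definitions, but we rely on none of the results of \cite{AL,L13,LM}. Apart from basic Hilbert space theory, we use the spectral theorem, Nelson's analytic vector theorem, Kolmogorov's theorem, and the fact that a distribution with an exponential moment is determined by its moments.

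Section~\ref{prelim} fixes the setting. Formula \eqref{idea} is proved in Section~\ref{density}, and the expectations of the Wick polynomials are computed in Section~\ref{wick}. In Section~\ref{spectral} we state and prove the main theorem.

\section{Preliminaries}\label{prelim}

\subsection{Point processes}

The measure $\sigma$ is allowed to have atoms. We write $\mathcal B_0(X)$ for the family of pre-compact Borel sets, and $X^{(n)}$ for the set of points of $X^n$ with distinct coordinates. Let $\ddot\Gamma_X$ be the set of Radon measures $\gamma=\sum_l\delta_{x_l}$, where the points $x_l$ may repeat. It carries the $\sigma$-algebra generated by the maps $\gamma\mapsto\gamma(\Delta)$, $\Delta\in\mathcal B_0(X)$, which is the Borel $\sigma$-algebra of the vague topology. The measures without repeated points form a measurable subset, identified with $\Gamma_X$.

Let $(\gamma)_n$ be the sum of $\delta_{(x_{l_1},\dots,x_{l_n})}$ over all $n$-tuples of distinct indices. Then $(\gamma)_1=\gamma$, and removing the tuples whose last index repeats an earlier one gives
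\begin{align}
(\gamma)_{n+1}(\Delta_1\times\dots\times\Delta_{n+1})
&=\gamma(\Delta_{n+1})\,(\gamma)_n(\Delta_1\times\dots\times\Delta_n)\notag\\
&\quad-\sum_{r=1}^n(\gamma)_n\big(\Delta_1\times\dots\times(\Delta_r\cap\Delta_{n+1})\times\dots\times\Delta_n\big)\label{factorial}
\end{align}
for any sets of finite $\gamma$-measure. The {\it $n$-th correlation measure\/} of a probability measure $\mu$ on $\ddot\Gamma_X$ is $\frac1{n!}\int(\gamma)_n\,\mu(d\gamma)$. Its density with respect to $\frac1{n!}\sigma^{\otimes n}$ is the {\it $n$-th correlation function}. We reserve the term {\it point process\/} for the case $\mu(\Gamma_X)=1$.

We need Kolmogorov's existence theorem in the following form, see \cite[Theorem~9.2.X]{DVJ}. (It is stated there for bounded sets; $X$ has a compatible complete metric whose bounded sets are exactly the pre-compact ones.)

\begin{theorem}\label{kolm}
For all $n\in\mathbb N$ and $\Delta_1,\dots,\Delta_n\in\mathcal B_0(X)$, let $\lambda_{\Delta_1,\dots,\Delta_n}$ be a probability measure on $\mathbb N_0^n$. Suppose that:

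{\rm(a)} these measures are consistent under permutation and deletion of coordinates;

{\rm(b)} for disjoint $\Delta_1,\Delta_2$, the measure $\lambda_{\Delta_1,\Delta_2,\Delta_1\cup\Delta_2}$ is concentrated on $\{n_1+n_2=n_3\}$;

{\rm(c)} $\lambda_{\Delta_l}(\{0\})\to1$ whenever $\Delta_l\downarrow\varnothing$.

\noindent Then there is a probability measure on $\ddot\Gamma_X$ under which each vector $(\gamma(\Delta_1),\dots,\gamma(\Delta_n))$ has distribution $\lambda_{\Delta_1,\dots,\Delta_n}$.
\end{theorem}

\subsection{The $J$-Hermitian kernel}\label{kernel}

Throughout the paper we make the assumptions of \cite[Theorem~5.2]{AL}: $\mathbf 0\le K\le\mathbf 1$, the operator $\mathbb K$ is given by \eqref{hat}, and $\mathbb K_\Delta:=P_\Delta\mathbb KP_\Delta$ is trace-class whenever $\Delta\in\mathcal B_0(X)$ lies in $X_1$ or in $X_2$. For the necessity of these assumptions, see \cite{L13}.

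Put $K_1:=\sqrt K$ and $K_2:=\sqrt{\mathbf 1-K}$, so that $\mathbb KP_i=K_i^2P_i$. Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. For pre-compact $\Delta\subset X_i$,
\begin{equation}\label{HS}
\|P_\Delta K_i\|_2^2=\|K_iP_\Delta\|_2^2=\Tr\mathbb K_\Delta<\infty.
\end{equation}
Splitting an arbitrary $\Delta\in\mathcal B_0(X)$ into its two parts, we see that $\mathbb KP_\Delta$ and $K_2JP_\Delta K_1$ are Hilbert--Schmidt. In particular, $\mathbb K$ has a locally square-integrable kernel. As in \cite{AL}, on $X_i\times X_i$ we choose the version
$$\mathbb K(x,y)=\int_XK_i(x,z)\overline{K_i(y,z)}\,\sigma(dz),$$
where $K_i(x,z)$ is a kernel of $P_iK_i$ with $K_i(x,\cdot)\in\mathcal H$ for all $x\in X_i$. On the rest of $X^2$ any version will do. Then $\mathbb K(x,x)\ge0$, and by \eqref{HS},
\begin{equation}\label{m}
m(\Delta):=\int_\Delta\mathbb K(x,x)\,\sigma(dx)=\Tr\mathbb K_{\Delta\cap X_1}+\Tr\mathbb K_{\Delta\cap X_2},\quad\Delta\in\mathcal B_0(X).
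\end{equation}

\subsection{The representation of the CAR and its particle density}

Scalar products are linear in the first argument, and $\mathcal C$ denotes complex conjugation in $\mathcal H$. Let $\mathcal G:=\mathcal H\oplus\mathcal H$, and let $\mathcal F:=\bigoplus_{n\ge0}\mathcal G^{\wedge n}\,n!$ be the antisymmetric Fock space, with vacuum $\Omega$. We put
$$\mathcal F_n:=\bigoplus_{k\le n}\mathcal G^{\wedge k}\,k!,\qquad\mathcal D:=\bigcup_n\mathcal F_n,\qquad\tau(T):=(T\Omega,\Omega).$$
For $u\in\mathcal G$, let $a^+(u)f:=u\wedge f$ and $a^-(u):=a^+(u)^*$.

The Araki--Wyss representation \cite{AW} is
\begin{equation}\label{AW}
\mathcal A^+(\varphi):=a^+(0,K_2\varphi)+a^-(\mathcal CK_1\varphi,0),\qquad\mathcal A^-(\varphi):=\mathcal A^+(\varphi)^*,\qquad\varphi\in\mathcal H.
\end{equation}
These bounded operators satisfy the CAR: operators with the same sign anticommute, and $\{\mathcal A^-(\varphi),\mathcal A^+(\psi)\}=(\psi,\varphi)$. The vector $\mathcal A^-(\varphi_1)\dotsm\mathcal A^-(\varphi_n)\Omega$ is the wedge product of the vectors $(\mathcal CK_1\varphi_r,0)$. Its squared norm is their Gram determinant, so
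\begin{equation}\label{quasi}
\tau\big(\mathcal A^+(\varphi_n)\dotsm\mathcal A^+(\varphi_1)\mathcal A^-(\varphi_1)\dotsm\mathcal A^-(\varphi_n)\big)=\det\big[(K\varphi_s,\varphi_r)\big]_{r,s=1}^n.
\end{equation}
The Bogoliubov transformation of \cite{AL} replaces $\mathcal A^\pm(\varphi)$ by
$$A^\pm(\varphi):=\mathcal A^\pm(P_1\varphi)+\mathcal A^\mp(P_2\mathcal C\varphi).$$

The particle density is built from the following operators on $\mathcal D$. For $h\in\mathcal G^{\otimes2}$ and $f\in\mathcal G^{\wedge n}$, let $a^+(h)f$ be the antisymmetrization of $h\otimes f$, and let $a^-(h)$ be the adjoint of $a^+(h)$ restricted to $\mathcal D$. For a bounded operator $B$ in $\mathcal G$, let $d\Gamma(B)$ act on $\mathcal G^{\wedge n}$ as the sum of $n$ copies of $B$, one in each tensor factor. For $u,v\in\mathcal G$ and $f\in\mathcal F_n$, these definitions give
\begin{gather}
a^+(u\otimes v)=a^+(u)a^+(v),\qquad d\Gamma\big((\cdot,u)u\big)=a^+(u)a^-(u),\label{rank}\\
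\|a^\pm(h)f\|\le(n+2)\|h\|\,\|f\|,\qquad\|d\Gamma(B)f\|\le n\|B\|\,\|f\|.\label{bounds}
\end{gather}

Let $T$ be a bounded self-adjoint operator in $\mathcal H$ such that $K_2TK_1$ is Hilbert--Schmidt. The kernel of $K_2TK_1$ belongs to $\mathcal H^{\otimes2}$. Let $h_T\in\mathcal G^{\otimes2}$ be its image under the isometry $\varphi\otimes\psi\mapsto(0,\varphi)\otimes(\psi,0)$, and put
$$B_T:=(-\mathcal CK_1TK_1\mathcal C)\oplus K_2TK_2,\qquad Q(T):=a^+(h_T)+a^-(h_T)+d\Gamma(B_T).$$
The operator $Q(T):\mathcal D\to\mathcal D$ is Hermitian and real-linear in $T$. It is the quasi-free second quantization of $T$, cf.\ \cite{AW,Lundberg}. In this notation, \cite[Definition~3.2]{AL} reads as follows.

\begin{definition}
The {\it particle density\/} is the family of operators
$$\rho(\Delta):=Q(JP_\Delta)+m(\Delta),\quad\Delta\in\mathcal B_0(X).$$
\end{definition}

Evidently $\rho(\Delta):\mathcal D\to\mathcal D$ is Hermitian and finitely additive in $\Delta$.

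\section{The particle density as a sum of commuting projections}\label{density}

We begin with the usual analytic vector estimate for quadratic operators, cf.\ \cite{Lundberg,L02}.

\begin{lemma}\label{nelson}
If a subspace $\mathcal D'\subset\mathcal D$ is invariant under $\rho(\Delta)$, then $(\rho(\Delta),\mathcal D')$ is essentially self-adjoint in the closure of $\mathcal D'$.
\end{lemma}

\begin{proof}
By \eqref{bounds}, $\rho(\Delta)$ maps $\mathcal F_n$ into $\mathcal F_{n+2}$ with norm at most $c(n+2)$, where $c$ does not depend on $n$. Hence, for $f\in\mathcal F_n$,
$$\|\rho(\Delta)^kf\|\le c^k(n+2)(n+4)\dotsm(n+2k)\|f\|\le c^k(n+2)^k\,k!\,\|f\|.$$
So every vector of $\mathcal D'$ is analytic. By Nelson's theorem \cite[Theorem~X.39]{RS}, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint.
\end{proof}

We denote by $R(\Delta)$ the self-adjoint closure of $(\rho(\Delta),\mathcal D)$ in $\mathcal F$.

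From now on, a {\it basis\/} means an orthonormal basis $(e_j)_{j\in Y}$ of $\mathcal H$, indexed by $Y=Y_1\sqcup Y_2\subset\mathbb N$, such that each $e_j$ is real-valued and $e_j\in L^2(X_i,\sigma)$ for $j\in Y_i$. We call it {\it adapted to\/} $\Delta$ if $P_\Delta e_j\in\{0,e_j\}$ for all $j$, and we then put
$$Y_\Delta:=\{j\in Y\mid P_\Delta e_j=e_j\}.$$
Any sets $\Delta_1,\dots,\Delta_n\in\mathcal B_0(X)$ have a common adapted basis: take a real orthonormal basis in the $L^2$-space of each cell of the partition generated by $X_1,\Delta_1,\dots,\Delta_n$. This basis is also adapted to the unions and intersections of the sets $\Delta_r$, and $\Delta\mapsto Y_\Delta$ preserves both operations. Computing the traces in \eqref{m} in an adapted basis, we get a series with nonnegative terms,
\begin{equation}\label{msum}
m(\Delta)=\sum_{j\in Y_\Delta}(\mathbb Ke_j,e_j).
\end{equation}

Given a basis, define the {\it occupation numbers\/} before and after the transformation:
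$$q_j:=\mathcal A^+(e_j)\mathcal A^-(e_j),\qquad N_j:=A^+(e_j)A^-(e_j).$$
By the CAR, $q_j$ is an orthogonal projection that commutes with $\mathcal A^\pm(e_k)$ for $k\ne j$, and
\begin{equation}\label{flip}
N_j=q_j\quad(j\in Y_1),\qquad N_j=\mathbf 1-q_j\quad(j\in Y_2).
\end{equation}
Thus the $N_j$ are commuting orthogonal projections.

\begin{lemma}\label{series}
If the basis is adapted to $\Delta\in\mathcal B_0(X)$, then $\rho(\Delta)f=\sum_{j\in Y_\Delta}N_jf$ for all $f\in\mathcal D$.
\end{lemma}

\begin{proof}
Let $p_j:=(\cdot,e_j)e_j$, $u:=(0,K_2e_j)$ and $v:=(\mathcal CK_1e_j,0)$. Then $h_{p_j}=u\otimes v$ and $B_{p_j}=(\cdot,u)u-(\cdot,v)v$. By \eqref{AW} and \eqref{rank},
\begin{align*}
q_j&=\big(a^+(u)+a^-(v)\big)\big(a^-(u)+a^+(v)\big)\\
&=a^+(u)a^+(v)+a^-(v)a^-(u)+a^+(u)a^-(u)-a^+(v)a^-(v)+\|v\|^2\\
&=Q(p_j)+(Ke_j,e_j).
\end{align*}
In both cases of \eqref{flip}, this gives $N_j=Q(Jp_j)+(\mathbb Ke_j,e_j)$.

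It remains to sum over $j$. By additivity we may assume that $\Delta\subset X_i$. By \eqref{msum},
$$\rho(\Delta)-\sum_{j\in Y_\Delta,\ j\le l}N_j=\pm Q(T_l)+\varepsilon_l,$$
where
$$T_l:=\sum_{j\in Y_\Delta,\ j>l}p_j,\qquad\varepsilon_l:=\sum_{j\in Y_\Delta,\ j>l}(\mathbb Ke_j,e_j)\to0.$$
We have $\|h_{T_l}\|^2=\|K_2T_lK_1\|_2^2\le\|K_iT_l\|_2^2=\varepsilon_l$, so $a^\pm(h_{T_l})f\to0$ by \eqref{bounds}. The contractions $B_{T_l}$ tend to zero strongly, because the projections $T_l$ do. Hence $d\Gamma(B_{T_l})f\to0$ for $f=u_1\wedge\dots\wedge u_n$, and then for all $f\in\mathcal D$ by \eqref{bounds}.
\end{proof}

Let $\Gamma_Y\cong\{0,1\}^Y$ be the space of all subsets $\eta\subset Y$, regarded also as counting measures. The spectral theorem for the countable commuting family $(N_j)$ gives a projection-valued measure $E$ on $\Gamma_Y$ such that $N_j=E(\{\eta\mid j\in\eta\})$. We denote by $\nu:=(E(\cdot)\Omega,\Omega)$ the corresponding probability measure. Both $E$ and $\nu$ depend on the basis.

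\begin{proposition}\label{count}
If the basis is adapted to $\Delta\in\mathcal B_0(X)$, then $\eta(Y_\Delta)<\infty$ for $E$-a.a.\ $\eta$, and
\begin{equation}\label{R}
R(\Delta)=\int_{\Gamma_Y}\eta(Y_\Delta)\,E(d\eta).
\end{equation}
Consequently, for any $\Delta_1,\Delta_2\in\mathcal B_0(X)$, the spectral projections of $R(\Delta_1)$ and $R(\Delta_2)$ commute, and $\rho(\Delta_1)\rho(\Delta_2)=\rho(\Delta_2)\rho(\Delta_1)$ on $\mathcal D$.
\end{proposition}

\begin{proof}
For $f\in\mathcal D$, monotone convergence and Lemma~\ref{series} give
$$\int_{\Gamma_Y}\eta(Y_\Delta)^2\,(E(d\eta)f,f)=\lim_{l\to\infty}\Big\|\sum_{j\in Y_\Delta,\ j\le l}N_jf\Big\|^2=\|\rho(\Delta)f\|^2<\infty.$$
As $\mathcal D$ is dense, $E(\{\eta\mid\eta(Y_\Delta)=\infty\})=0$. So the integral in \eqref{R} is a self-adjoint operator whose domain contains $\mathcal D$. By dominated convergence and Lemma~\ref{series} it extends $\rho(\Delta)$, and by Lemma~\ref{nelson} it equals $R(\Delta)$.

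For the last assertion, use a basis adapted to both sets. The spectral projections of both operators are then values of $E$. Since $\mathcal D$ is invariant, both products act on it as $\int\eta(Y_{\Delta_1})\eta(Y_{\Delta_2})\,E(d\eta)$.
\end{proof}

\section{Expectations of the Wick polynomials}\label{wick}

The {\it Wick polynomials\/} are defined by ${:}\rho(\Delta){:}=\rho(\Delta)$ and the analogue of \eqref{factorial},
\begin{align}
{:}\rho(\Delta_1)\dotsm\rho(\Delta_{n+1}){:}&=\rho(\Delta_{n+1})\,{:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\notag\\
&\quad-\sum_{r=1}^n{:}\rho(\Delta_1)\dotsm\rho(\Delta_r\cap\Delta_{n+1})\dotsm\rho(\Delta_n){:}\,.\label{wickdef}
\end{align}
A symmetric positive measure $\theta^{(n)}$ concentrated on $X^{(n)}$ is the {\it $n$-th correlation measure of the operators\/} $\rho(\Delta)$ if
$$n!\,\theta^{(n)}(\Delta_1\times\dots\times\Delta_n)=\tau\big({:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\big),\quad\Delta_1,\dots,\Delta_n\in\mathcal B_0(X).$$

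We first identify $\nu$, by the calculation behind the complementation principle of \cite{BOO}. Let $M(j,k):=(\mathbb Ke_k,e_j)$ be the matrix of $\mathbb K$ in the given basis.

\begin{lemma}\label{discrete}
For each finite set $S\subset Y$, we have $\nu(\{\eta\mid S\subset\eta\})=\det[M(j,k)]_{j,k\in S}$.
\end{lemma}

\begin{proof}
For distinct indices,
$$q_{j_1}\dotsm q_{j_n}=\mathcal A^+(e_{j_n})\dotsm\mathcal A^+(e_{j_1})\mathcal A^-(e_{j_1})\dotsm\mathcal A^-(e_{j_n}).$$
By \eqref{quasi}, the expectation of this product is the corresponding principal minor of $[(Ke_k,e_j)]$. Put $(\alpha_j,\beta_j):=(0,1)$ for $j\in Y_1$ and $(\alpha_j,\beta_j):=(1,-1)$ for $j\in Y_2$. By \eqref{flip} and \eqref{hat},
$$N_j=\alpha_j+\beta_jq_j,\qquad M(j,k)=\alpha_k\delta_{jk}+\beta_k(Ke_k,e_j).$$
Therefore the probability in question is
$$\tau\Big(\prod_{j\in S}N_j\Big)=\sum_{S'\subset S}\Big(\prod_{j\in S\setminus S'}\alpha_j\Big)\Big(\prod_{j\in S'}\beta_j\Big)\det\big[(Ke_k,e_j)\big]_{j,k\in S'}=\det[M(j,k)]_{j,k\in S},$$
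where the last equality is the linearity of the determinant in each column.
\end{proof}

To return from $Y$ to $X$, we use the familiar expansion of a determinant in cycles. The same expansion, with essentially the same bound, appears in \cite[Section~2]{L13} and \cite[Section~5]{AL}.

\begin{proposition}\label{corr}
Let $k^{(n)}$ be defined by \eqref{det}, and let $C_\Delta:=\max\{m(\Delta),\|\mathbb K_\Delta\|_2\}$. For all $\Delta,\Delta_1,\dots,\Delta_n\in\mathcal B_0(X)$,
\begin{gather}
\int_{\Delta^n}|k^{(n)}|\,d\sigma^{\otimes n}\le n!\,C_\Delta^n,\label{LB}\\
\tau\big({:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\big)=\int_{\Delta_1\times\dots\times\Delta_n}k^{(n)}\,d\sigma^{\otimes n}.\label{wickdet}
\end{gather}
\end{proposition}

\begin{proof}
Choose a basis adapted to $\Delta_1,\dots,\Delta_n$. Compare \eqref{wickdef} with \eqref{factorial}, the latter written for $\eta$ and the sets $Y_{\Delta_r}$. By \eqref{R} and induction, the Wick polynomial acts on $\mathcal D$ as $\int(\eta)_n(Y_{\Delta_1}\times\dots\times Y_{\Delta_n})\,E(d\eta)$. So Tonelli's theorem and Lemma~\ref{discrete} give
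\begin{equation}\label{minors}
\tau\big({:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\big)=\sum_{j_1\in Y_{\Delta_1},\,\dots,\,j_n\in Y_{\Delta_n}}\det\big[M(j_r,j_s)\big]_{r,s=1}^n.
\end{equation}
Tuples with a repeated index may be included here, since their determinants vanish.

Recall that, for Hilbert--Schmidt operators $T_1,\dots,T_k$ with $k\ge2$,
\begin{equation}\label{trace}
\Tr(T_1\dotsm T_k)=\int_{X^k}T_1(x_1,x_2)T_2(x_2,x_3)\dotsm T_k(x_k,x_1)\,d\sigma^{\otimes k}.
\end{equation}
By the Cauchy--Schwarz inequality, the integral of the modulus of the integrand is at most $\|T_1\|_2\dotsm\|T_k\|_2$. The same holds in $\ell^2(Y)$, with matrices and sums in place of kernels and integrals.

Fix a permutation $\pi$ of $\{1,\dots,n\}$, and consider
$$\int_{\Delta_1\times\dots\times\Delta_n}\prod_{r=1}^n\mathbb K(x_r,x_{\pi(r)})\,d\sigma^{\otimes n}\qquad\text{and}\qquad\sum_{j_1\in Y_{\Delta_1},\,\dots,\,j_n\in Y_{\Delta_n}}\ \prod_{r=1}^nM(j_r,j_{\pi(r)}).$$
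Both expressions factor over the cycles of $\pi$. A fixed point $r$ contributes $m(\Delta_r)$ to each, by \eqref{m} and \eqref{msum}. For the other cycles, put $T_r:=P_{\Delta_r}\mathbb KP_{\Delta_{\pi(r)}}$. The kernel of this Hilbert--Schmidt operator is $\mathbb K(x,y)$ restricted to $\Delta_r\times\Delta_{\pi(r)}$, and its matrix is $M(j,k)$ restricted to $Y_{\Delta_r}\times Y_{\Delta_{\pi(r)}}$. By \eqref{trace}, a cycle $(r_1\dots r_k)$ with $k\ge2$ contributes $\Tr(T_{r_1}\dotsm T_{r_k})$ to each expression. Thus the two expressions converge absolutely and are equal.

Multiplying by the sign of $\pi$ and summing over $\pi$ turns \eqref{minors} into \eqref{wickdet}. When all $\Delta_r$ equal $\Delta$, the integral of the modulus over a cycle of length $k\ge1$ is at most $C_\Delta^k$. This gives \eqref{LB}.
\end{proof}

\section{The joint spectral measure}\label{spectral}

Let $\mathfrak D$ be the linear span of $\Omega$ and all vectors $\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega$, and let $\mathfrak F$ be its closure in $\mathcal F$.

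\begin{theorem}\label{main}
Under the assumptions of Subsection~\ref{kernel}, the operators $\rho(\Delta)$, $\Delta\in\mathcal B_0(X)$, form an additive commuting family of Hermitian operators on $\mathcal D$. They have the correlation measures $\theta^{(n)}=\frac1{n!}k^{(n)}\sigma^{\otimes n}$, with $k^{(n)}$ given by \eqref{det}. These satisfy $\theta^{(n)}(\Delta^n)\le C_\Delta^n$, where $C_{\Delta_l}\to0$ whenever $\Delta_l\downarrow\varnothing$. Furthermore:

{\rm(i)} Each $(\rho(\Delta),\mathfrak D)$ has a self-adjoint closure $\widetilde\rho(\Delta)$ in $\mathfrak F$, and each $(\rho(\Delta),\mathcal D)$ has a self-adjoint closure $R(\Delta)$ in $\mathcal F$.

{\rm(ii)} The spectral projections of the operators $\widetilde\rho(\Delta)$ commute with one another, and so do those of the operators $R(\Delta)$.

{\rm(iii)} There is exactly one pair consisting of a point process $\mu$ and a unitary operator $U:\mathfrak F\to L^2(\Gamma_X,\mu)$ such that $U\Omega=1$ and
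$$U\big(\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega\big)=\gamma(\Delta_1)\dotsm\gamma(\Delta_n)$$
for all $n\in\mathbb N$ and $\Delta_1,\dots,\Delta_n\in\mathcal B_0(X)$. Consequently,
\begin{equation}\label{moments}
\tau\big(\rho(\Delta_1)\dotsm\rho(\Delta_n)\big)=\int\gamma(\Delta_1)\dotsm\gamma(\Delta_n)\,\mu(d\gamma).
\end{equation}

{\rm(iv)} The process $\mu$ has the correlation functions \eqref{det}, and no other point process has them.
\end{theorem}

\begin{proof}
{\it Step 1: self-adjointness and commutation.} Statement (i) is Lemma~\ref{nelson} with $\mathcal D'=\mathfrak D$ and with $\mathcal D'=\mathcal D$. Proposition~\ref{count} gives commutativity on $\mathcal D$, and (ii) for the operators $R(\Delta)$. Since $\widetilde\rho(\Delta)\subset R(\Delta)$, the resolvent of $\widetilde\rho(\Delta)$ at each non-real point is the restriction to $\mathfrak F$ of the resolvent of $R(\Delta)$. Hence the spectral projections of $R(\Delta)$ leave $\mathfrak F$ invariant and restrict to those of $\widetilde\rho(\Delta)$. This proves (ii).

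\vspace{1mm}
{\it Step 2: construction of $\mu$.} Let $\lambda_{\Delta_1,\dots,\Delta_n}$ be the joint spectral distribution of $R(\Delta_1),\dots,R(\Delta_n)$ in the vector $\Omega$. This definition involves no basis, and condition (a) of Theorem~\ref{kolm} is automatic. By \eqref{R}, for any adapted basis $\lambda_{\Delta_1,\dots,\Delta_n}$ is the distribution of $(\eta(Y_{\Delta_1}),\dots,\eta(Y_{\Delta_n}))$ under $\nu$. So it is concentrated on $\mathbb N_0^n$, and (b) holds. Condition (c) follows from
$$1-\lambda_\Delta(\{0\})\le\tau(\rho(\Delta))=m(\Delta).$$
Theorem~\ref{kolm} now gives a probability measure $\mu$ on $\ddot\Gamma_X$ with these finite-dimensional distributions. In particular, \eqref{moments} holds.

\vspace{1mm}
{\it Step 3: correlation measures.} The recurrences \eqref{factorial} and \eqref{wickdef} define the same polynomials. So \eqref{moments} and \eqref{wickdet} give
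$$\int(\gamma)_n(\Delta_1\times\dots\times\Delta_n)\,\mu(d\gamma)=\tau\big({:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\big)=\int_{\Delta_1\times\dots\times\Delta_n}k^{(n)}\,d\sigma^{\otimes n}.$$
Finite complex measures on $\Delta^n$ that agree on rectangles are equal, so
$$\int(\gamma)_n\,\mu(d\gamma)=k^{(n)}\sigma^{\otimes n}.$$
The left-hand side is positive and symmetric. The right-hand side is concentrated on $X^{(n)}$, because a determinant with two equal rows vanishes. Thus $\theta^{(n)}$ is the $n$-th correlation measure both of $\mu$ and of the operators $\rho(\Delta)$. Taking $n=2$, we see that $(\gamma)_2$ almost surely gives no mass to the diagonal, i.e., $\mu(\Gamma_X)=1$.

The bound on $\theta^{(n)}(\Delta^n)$ is \eqref{LB}. If $\Delta_l\downarrow\varnothing$, then $m(\Delta_l)$ and $\|\mathbb K_{\Delta_l}\|_2^2=\int_{\Delta_l^2}|\mathbb K(x,y)|^2\,d\sigma^{\otimes2}$ tend to zero by dominated convergence. Hence $C_{\Delta_l}\to0$.

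\vspace{1mm}
{\it Step 4: the unitary operator.} For bounded functions $F:\mathbb N_0^n\to\mathbb C$, put
\begin{equation}\label{V}
V\big[F(\gamma(\Delta_1),\dots,\gamma(\Delta_n))\big]:=F\big(R(\Delta_1),\dots,R(\Delta_n)\big)\Omega.
\end{equation}
The function in brackets and the vector on the right both have squared norm $\int|F|^2\,d\lambda_{\Delta_1,\dots,\Delta_n}$. Any two such functions can be written with a common list of sets, and these functions are dense in $L^2(\Gamma_X,\mu)$. Hence $V$ is well defined and extends to a linear isometry on $L^2(\Gamma_X,\mu)$. By Step~1, its range lies in $\mathfrak F$. All moments in \eqref{moments} are finite, so \eqref{V} extends by truncation to polynomials $F$. The range of $V$ therefore contains $\mathfrak D$ and equals $\mathfrak F$. The operator $U:=V^{-1}$ is as required in (iii).

\vspace{1mm}
{\it Step 5: uniqueness.} Let $\mu'$ be a point process that satisfies \eqref{moments} or has the correlation functions \eqref{det}. Then the counts $\gamma(\Delta)$ have the same mixed moments under $\mu'$ as under $\mu$; in the second case this follows from \eqref{factorial} by induction on the degree. For $t>0$ with $tC_\Delta<1$, the binomial formula gives
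$$\int(1+t)^{\gamma(\Delta)}\,\mu(d\gamma)=1+\sum_{n=1}^\infty t^n\,\theta^{(n)}(\Delta^n)<\infty.$$
Taking $\Delta=\Delta_1\cup\dots\cup\Delta_n$, we see that $(\gamma(\Delta_1),\dots,\gamma(\Delta_n))$ has an exponential moment, so its distribution is determined by its moments. Hence $\mu'=\mu$. Finally, $U$ is unique because it is prescribed on the dense subspace $\mathfrak D$.
\end{proof}

\begin{remark}
The proof shows in what sense particles and holes can still be exchanged when $X$ is continuous. Fix $\Delta_1,\dots,\Delta_n$ and an adapted basis. Let $\xi\subset Y$ be the discrete determinantal process with the Hermitian kernel $(Ke_k,e_j)$, and put $\eta:=(\xi\cap Y_1)\cup(Y_2\setminus\xi)$. By \eqref{quasi} and \eqref{flip}, $\eta$ has distribution $\nu$. By Step~2, the numbers $|\eta\cap Y_{\Delta_r}|$, $r=1,\dots,n$, have the same joint distribution as the numbers $|\gamma\cap\Delta_r|$ under $\mu$. This is the $J$-Hermitian form of the transference principle of \cite{Goldman,Lyons18}.
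\end{remark}

\end{document}
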